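\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\B}{\mathbf B}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mcs}{\mathcal M_{cs}}
\newcommand{\Mab}{\mathcal M_{ab}}
\newcommand{\per}{\mathit{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Theta constants of cubic threefolds]{A short proof of the Matsumoto--Terasoma formula for cubic surfaces}
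\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Legendre curve $y^2=x(x-1)(x-\lambda)$ is recovered from its period by Jacobi's formula, which writes $\lambda$ as the fourth power of a quotient of two theta constants. Picard \cite{Pi} and Shiga \cite{Sh} obtained formulas of this kind for cyclic triple coverings of the line with five branch points, and Matsumoto \cite{Ma} treated six branch points. In these cases the period lies in a complex ball of dimension two or three.

Allcock, Carlson and Toledo \cite{ACT1,ACT2} discovered that cubic surfaces have periods in a ball as well. To a smooth cubic surface $X$ they attach the cubic threefold $Y$ which covers $\PP^3$ cyclically with branch locus $X$. The intermediate Jacobian $J(Y)$ carries an automorphism $\rho$ of order three, and a marking of the lines of $X$ identifies the group of its fixed points with $\F_3^5$. This gives a period map $\per$ from the moduli space $\Mcs$ of marked cubic surfaces to a quotient $\Mab$ of the four-dimensional ball.

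Matsumoto and Terasoma \cite{MT} inverted this map. The set $S$ of the $80$ nonzero isotropic vectors of $\F_3^5$ labels both a system of theta constants $\Theta_v$ and Coble's invariants $Z_v$ of six points in the plane. Their main theorem says that
\[
(\Theta_v^3(\per(X)))_{v\in S}=(Z_v(X))_{v\in S}\quad\text{in }\PP^{79},
\]
and that $\per$ is an isomorphism onto the open set where no $\Theta_v$ vanishes. In their proof $J(Y)$ is identified with the Prym variety of a curve of genus $10$, on which an explicit symplectic basis is constructed. The zeros of theta functions on that curve determine one quotient $\Theta_v^3/\Theta_w^3$ up to a root of unity. The other quotients and the roots of unity are then found with the theta transformation formula and the action of $W(E_6)$. We know of no other proof. Allcock and Freitag \cite{AF} obtained the same projective model from Borcherds lifts (see also \cite{G}), but they work with different automorphic forms and start from the isomorphism theorem of \cite{ACT2}.

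In this paper we prove the theorem without restricting a theta function to any curve. We write $X=X_a$ in a normal form, where $a$ runs through the complement $A\subset\C^5$ of the hyperplanes $a_i=\pm a_j$. The map $a\mapsto(\Theta_v^3)_{v\in S}$ has three properties.
\begin{enumerate}
\item It is algebraic and no coordinate vanishes. Indeed, a zero of $\Theta_v$ would give a second singular point of the theta divisor of $J(Y)$.
\item It is equivariant for the signed permutations of five coordinates. The reason is that $\Theta^3_v$ can be defined without a symplectic basis.
\item It satisfies a linear relation with six terms, which comes from the isogeny $\rho-1$.
\end{enumerate}
By (1) and (2), each $\Theta_v^3$ is a monomial in the $a_i\pm a_j$ up to a common factor, and only three exponents are unknown. By (3) they are $1,1,0$. The result is
\[
\Theta^3_{(1,1,1,0,0)}\ \sim\ (a_2-a_1)(a_3-a_1)(a_3-a_2)(a_5^2-a_4^2),
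\]
and this is Coble's invariant in the normal form. All signs are determined at the same time. The isomorphism statement follows from an identity for cross ratios.

Apart from the construction of the two moduli spaces and textbook facts, we quote two groups of results. The first concerns an arbitrary smooth cubic threefold: its theta divisor has one singular point, and its Abel--Jacobi map separates lines (Theorem \ref{thm:cubic}). The second consists of the algebraicity theorems of Baily--Borel and Borel (Theorem \ref{thm:borel}). No proposition of \cite{MT} is assumed. We also do not need the transformation formula, generators of the monodromy group, the Torelli theorem, the isomorphism theorem of \cite{ACT2}, or the fact that Coble's map is an embedding \cite{Y,CGL}. On the other hand, our method does not give the Prym description of the periods found in \cite{MT}.

Several ideas are borrowed. The definitions and the normal form are those of \cite{MT}, as are the invariance of the odd theta function under $\rho$, checked at a diagonal period matrix, and its vanishing at the fixed points outside $S$. Recognizing a nowhere vanishing function as a product of differences is a classical device in connection with Thomae's formula; compare \cite[Ch.~IIIa, \S8]{Mu3}. Coble's invariants are written as products of roots of $E_6$ in \cite{CGL}. Functions on $\F_3^5$ which are supported, together with their Fourier transforms, on the isotropic vectors appear in \cite[\S4]{AF}, and such a function underlies (3). Achter \cite{Ac} used the singularities of the theta divisor to distinguish smooth cubic surfaces from nodal ones.

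Section \ref{sec:theta} treats the theta constants on the whole ball and does not involve cubic surfaces. Section \ref{sec:lines} introduces the normal form and the period map. In Section \ref{sec:main} we recall Coble's polynomials, and we state and prove the main theorem (Theorem \ref{thm:main}).

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $\e(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\omega=\e(1/3)$.
\item Vectors are rows, $x\cdot y=\sum x_iy_i$, $\one=(1,1,1,1,1)$, and $H=\diag(1,1,1,1,-1)$.
\item $v_1,\dots,v_5$ is the standard basis of $\F_3^5$, and $S=\{v\neq0\mid v\cdot v=0\}$. Thus $S$ consists of the vectors with exactly three nonzero coordinates.
\item $G$ is the group of signed permutations of five coordinates. It acts on $\C^5$ and $\F_3^5$, and transitively on $S$. We write $\sgn(g)$ for the sign of the permutation underlying $g\in G$.
\item $\PP^{79}$ has coordinates indexed by $S$, and $\T\subset\PP^{79}$ is the open set where none of them vanishes.
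\end{itemize}

\section{Theta constants of abelian varieties with $\mu_3$-actions}\label{sec:theta}

\subsection{The ball quotient and the 80 theta constants}\label{subsec:ball}

In the Siegel upper half space $\mathfrak H_5$, the subset
\[
\B_4=\{\tau\in\mathfrak H_5\mid (H\tau)^2+H\tau+I=0\}
\]
is a complex ball of dimension four. For $\tau\in\B_4$ put $L=\Z^5\tau+\Z^5$ and $J_\tau=\C^5/L$. We write $z\in\C^5$ as $z'\tau+z''$ with $z',z''\in\R^5$. The principal polarization of $J_\tau$ is given by
\[
h(z,w)=z(\operatorname{Im}\tau)^{-1}\cdot\bar w,\qquad
\la z,w\ra=\operatorname{Im}h(z,w)=z'\cdot w''-z''\cdot w'.
\]
The linear map $\rho z=zH\tau$ sends $(z',z'')$ to $(-z'+z''H,\,-z'H)$. It preserves $L$ and $h$, and $1+\rho+\rho^2=0$. Hence $\delta=\rho-1$ satisfies
\[
\delta^2=-3\rho,\qquad h(\delta z,\delta w)=3h(z,w).
\]
The fixed points of $\rho$ on $J=J_\tau$ form the group $J_{1-\rho}=\delta^{-1}L/L$ of order $3^5$. They are represented by the vectors
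\[
z_\beta=\tfrac13(-\beta H\tau+\beta),\qquad \beta\in\Z^5 \text{ modulo }3,
\]
for which $\delta z_\beta=\beta H\tau$. On $J_{1-\rho}$ we have the nondegenerate symmetric form
\begin{equation}\label{eq:q}
q(z,w)=3\la z,\delta w\ra \bmod 3,\qquad q(z_\beta,z_\gamma)=-\beta H\cdot\gamma \bmod 3.
\end{equation}

A \emph{level structure} is an isometry $\Psi:\F_3^5\to J_{1-\rho}$. To agree with \cite{MT}, we use the matrix
\[
R=\begin{pmatrix}
-1&-1&0&0&0\\ -1&1&-1&0&1\\ -1&1&1&0&1\\ -1&1&0&-1&-1\\ -1&1&0&1&-1
\end{pmatrix}.
\]
We need only that its row sums are even and that $RH\,{}^tR\equiv-I \pmod 3$. By the congruence, $\Psi_\tau(v)=z_{\tilde vR}$ is a level structure on $J_\tau$; here $\tilde v\in\Z^5$ is a lift of $v$.

Let $\Mab$ be the set of isomorphism classes of triples $(J,\rho,\Psi)$, where $J$ is a principally polarized abelian fivefold, $\rho$ is an automorphism with eigenvalues $\omega,\omega,\omega,\omega,\omega^2$ on the tangent space, and $\Psi$ is a level structure. Note that $\Psi$ and $-\Psi$ give isomorphic triples. The map $\tau\mapsto(J_\tau,\rho,\Psi_\tau)$ identifies $\Mab$ with the quotient of $\B_4$ by the principal congruence subgroup of level $1-\omega$ in $U(4,1;\Z[\omega])$. This standard description rests on the uniqueness of the unimodular hermitian $\Z[\omega]$-lattice of signature $(4,1)$ and on the surjectivity of $U(4,1;\Z[\omega])\to O(5,\F_3)$; see \cite[(2.7), (2.12)]{ACT2}. In particular $\Mab$ is a connected normal analytic space of dimension four.

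\begin{definition}
For $m',m''\in\R^5$ let
\[
\Theta_{m',m''}(\tau,z)=\sum_{p\in\Z^5+m'}\e\bigl(\tfrac12\,p\tau\cdot p+p\cdot(z+m'')\bigr).
\]
For $v\in S$ put
\[
\Theta_v^3(\tau)=\Theta_{\frac12\one-\frac13\beta H,\ \frac12\one+\frac13\beta}(\tau,0)^3,\qquad \beta=\tilde vR.
\]
\end{definition}

Another lift $\tilde v$ replaces $\beta$ by $\beta+3\gamma$ with $\one\cdot\gamma$ even. This multiplies the theta constant by the cube root of unity $\e((\frac12\one-\frac13\beta H)\cdot\gamma)$, so $\Theta_v^3$ is well defined.

\subsection{A description without symplectic bases}

For $n\geq1$ let $\mathcal V_n$ be the space of functions $f$ on $\C^5$ such that $e^{n\pi h(z,z)/2}f(z)$ is holomorphic and
\begin{equation}\label{eq:period}
f(z+\lambda)=\e\bigl(\tfrac n2\la z+\rho\lambda,\lambda\ra\bigr)f(z)\qquad(\lambda\in L).
\end{equation}
This space depends only on $L$, $h$ and $\rho$. The formula for $\rho$ gives
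\begin{equation}\label{eq:semi}
\e\bigl(\tfrac12\la\rho\lambda,\lambda\ra\bigr)=(-1)^{\lambda'\cdot\lambda''+\one\cdot(\lambda'+\lambda'')},
\end{equation}
which is a semicharacter for $h$. So multiplication by $e^{n\pi h(z,z)/2}$ turns $\mathcal V_n$ into the space of sections, in Appell--Humbert form, of the $n$-th power of a line bundle defining the principal polarization. Therefore $\dim\mathcal V_n=n^5$ (\cite[\S\S2--3]{Mu1}).

\begin{lemma}\label{lem:psi}
The function
\[
\psi(z)=\e(\tfrac12 z'\cdot z)\,\Theta_{\frac12\one,\frac12\one}(\tau,z)
\]
spans $\mathcal V_1$. It satisfies $\psi(-z)=-\psi(z)$ and $\psi(\rho z)=\psi(z)$.
\end{lemma}

\begin{proof}
We have $\e(\frac12z'\cdot z)=\exp\bigl(\frac\pi2(z-\bar z)(\operatorname{Im}\tau)^{-1}\cdot z\bigr)$, which gives the holomorphy condition. Translation by $\lambda\in L$ multiplies $\Theta_{\frac12\one,\frac12\one}$ by
\[
(-1)^{\one\cdot(\lambda'+\lambda'')}\,\e(-\tfrac12\lambda'\tau\cdot\lambda'-\lambda'\cdot z).
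\]
Together with \eqref{eq:semi} this gives \eqref{eq:period} for $n=1$. The characteristic $(\frac12\one,\frac12\one)$ is odd in dimension five, so $\psi$ is odd.

Since $\psi\circ\rho\in\mathcal V_1$, we have $\psi\circ\rho=c\psi$ with $c^3=1$. By continuity $c$ does not depend on $\tau\in\B_4$. At $\tau=\diag(\omega,\omega,\omega,\omega,-\omega^2)$ the theta function is a product of five odd theta functions of one variable, so the lowest term of $\psi$ at the origin is a nonzero multiple of $z_1\cdots z_5$. Hence $c=\det(H\tau)=1$.
\end{proof}

Put $M=2\delta^{-1}L\subset\frac23L$. Every point of $J_{1-\rho}$ has a representative in $M$, unique modulo $2L$. For each $v\in\F_3^5$ we choose $x_v\in M$ representing $\Psi_\tau(v)$.

\begin{proposition}\label{prop:intrinsic}
We have $\Theta_v^3(\tau)=\psi(x_v)^3$ for $v\in S$. Consequently the vector $(\Theta_v^3)_{v\in S}$ depends, up to a nonzero common factor, only on the point $(J,\rho,\Psi)$ of $\Mab$. For $g\in O(5,\F_3)$, the vector belonging to $(J,\rho,\Psi\circ g^{-1})$ is $(\Theta^3_{g^{-1}v})_{v\in S}$.
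\end{proposition}

\begin{proof}
For $z\in M$ and $\lambda\in2L$ the factor in \eqref{eq:period} is a cube root of unity. So $\psi(x_v)^3$ is independent of the choice of $x_v$. Take $\tilde v\in2\Z^5$, $\beta=\tilde vR$ and $x_v=z_\beta$. The defining series gives
\[
\Theta_{\frac12\one+z',\,\frac12\one+z''}(\tau,0)=\e\bigl(\tfrac12z'\cdot(z''+\one)\bigr)\psi(z).
\]
For $z=z_\beta$ the cube of the factor is $\e(-\frac16\beta H\cdot\beta-\frac12\beta H\cdot\one)$. It equals $1$, because $\beta\in2\Z^5$ and $\beta H\cdot\beta\equiv-v\cdot v=0\pmod3$. The other assertions follow, since an isomorphism of pairs $(J,\rho)$ respects the line $\mathcal V_1$ and the lattice $M$.
\end{proof}

Let $U\subset\Mab$ be the open set where $\Theta_v^3\neq0$ for all $v\in S$. We obtain a holomorphic map
\[
\Theta=(\Theta_v^3)_{v\in S}:U\longrightarrow\T.
\]

\subsection{Zeros at the fixed points}

\begin{proposition}\label{prop:zeros}
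\begin{enumerate}
\item If $v\notin S$, then $\psi(x_v)=0$.
\item If the theta divisor of $J_\tau$ has only one singular point, then $\psi(x_v)\neq0$ for all $v\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $x=x_v$. We have $\rho(x+z)=x+\rho z+\delta x$ with $\delta x\in2L$. Lemma \ref{lem:psi} and \eqref{eq:period} give
\begin{equation}\label{eq:local}
\psi(x+z)=\e\bigl(\tfrac12\la x+\rho z,\delta x\ra\bigr)\,\psi(x+\rho z).
\end{equation}
The integer $3\la x,\delta x\ra$ is even and congruent to $v\cdot v$ modulo $3$. So the factor takes the value $\omega^{-v\cdot v}$ at $z=0$, and $\psi(x)=0$ if $v\cdot v\neq0$. As $\psi$ is odd, it vanishes on $L$ too. This proves (1).

Suppose that $v\cdot v=0$ and $\psi(x)=0$. By \eqref{eq:local} the differential of $\psi$ at $x$ is invariant under $\rho$. It is therefore zero, since $\rho-1$ is invertible. Now $\psi$ differs from $\Theta_{\frac12\one,\frac12\one}$ by a smooth nowhere vanishing factor, so $x$ is a singular point of the theta divisor $\{\Theta_{\frac12\one,\frac12\one}=0\}$. This does happen for $v=0$. Under the hypothesis of (2) it cannot happen for any other $v$.
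\end{proof}

\subsection{A linear relation}

In \cite{MT} the relations among the $\Theta_v^3$ are deduced from the main theorem. We prove one directly, by the usual decomposition of theta functions under an isogeny.

\begin{proposition}\label{prop:linear}
For every $\tau\in\B_4$,
\[
\sum_{i=1}^3\bigl(\Theta^3_{v_i+v_4+v_5}+\Theta^3_{-v_i+v_4+v_5}\bigr)=0.
\]
\end{proposition}

\begin{proof}
For $w\in\F_3^5$ put
\[
\psi_w(z)=\e\bigl(-\tfrac12\la\delta z,x_w\ra\bigr)\,\psi(\delta z+x_w).
\]
With $y=\delta z+x_w$, we have
\[
e^{3\pi h(z,z)/2}\psi_w(z)=e^{-\pi h(\delta z,x_w)-\pi h(x_w,x_w)/2}\; e^{\pi h(y,y)/2}\psi(y),
\]
which is holomorphic in $z$. For $x\in\delta^{-1}L$, formula \eqref{eq:period} for $\psi$ with $\lambda=\delta x$ gives
\begin{equation}\label{eq:eigen}
\psi_w(z+x)=\omega^{q(x_w,x)}\,\e\bigl(\tfrac32\la z+\rho x,x\ra\bigr)\,\psi_w(z).
\end{equation}
Taking $x\in L$, we see that $\psi_w\in\mathcal V_3$. Moreover the $\psi_w$ are common eigenvectors of the operators $f(z)\mapsto\e(-\frac32\la z+\rho x,x\ra)f(z+x)$, and their systems of eigenvalues are distinct because $q$ is nondegenerate. So these $3^5$ functions form a basis of $\mathcal V_3$, and we can write $\psi^3=\sum_wc_w\psi_w$.

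Put $z=0$ and $x=x_v$ in \eqref{eq:eigen}. Since $\frac32\la\rho x,x\ra=\frac12\la\rho\delta x,\delta x\ra$ is an integer, we get $\psi_w(x_v)=\omega^{v\cdot w}\psi(x_w)$. By Proposition \ref{prop:zeros}(1),
\[
\psi(x_v)^3=\sum_{w\in S}c_w\,\psi(x_w)\,\omega^{v\cdot w}\qquad(v\in\F_3^5).
\]
We sum this over the $27$ vectors $v=(*,*,*,1,1)$. Every $w\in S$ has a nonzero entry among its first three, so the right side sums to zero. On the left only the vectors $v\in S$ contribute, and they are the $\pm v_i+v_4+v_5$ with $i\leq3$.
\end{proof}

\section{Line geometry and the period map}\label{sec:lines}

\subsection{A normal form and its symmetries}

A marked cubic surface $X$ is the blowing up of $\PP^2$ at six ordered points $P_1,\dots,P_6$, no three on a line and not all on a conic. Its lines are the exceptional curves $E_i$, the transforms $L_{ij}$ of the lines $P_iP_j$, and the transforms $C_i$ of the conics through the five points other than $P_i$. Any ordered set of six disjoint lines on $X$ defines a marking. By taking $P_1,\dots,P_4$ as the standard frame, we regard the moduli space $\Mcs$ as a Zariski open subset of $\C^4$.

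Let $A=\{a\in\C^5\mid a_i\neq\pm a_j\text{ for }i\neq j\}$. For $a\in A$ put
\begin{equation}\label{eq:normal}
P_i=(1:a_i^2:a_i)\quad(1\leq i\leq5),\qquad P_6=(0:0:1).
\end{equation}
The first five points lie on the conic parametrized by $(1:x^2:x)$, and the lines through $P_6$ cut out the pairs $\{x,-x\}$ on it. Hence the six points define a marked cubic surface $X_a$. The morphism $A\to\Mcs$ is dominant, because all pairs consisting of a smooth conic and a point outside it are projectively equivalent. We label the ten lines which meet $C_6$ by
\[
\ell(v_i)=E_i,\qquad\ell(-v_i)=L_{i6}\qquad(1\leq i\leq5).
\]
Then $\ell(\pm v_i)$ meets $C_6$ at the point with parameter $\pm a_i$.

\begin{lemma}\label{lem:symmetry}
If $g\in G$ changes an even number of signs, there is an isomorphism $X_a\to X_{ga}$ which sends $\ell(w)$ to $\ell(gw)$ for $w=\pm v_1,\dots,\pm v_5$.
\end{lemma}

\begin{proof}
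This is clear for permutations, so it suffices to treat $g=\diag(1,1,1,-1,-1)$. The disjoint lines
\[
(E_1',\dots,E_6')=(E_1,E_2,E_3,L_{46},L_{56},L_{45})
\]
define a new marking of $X_a$. We have $C_6'=C_6$, since $C_6$ meets the first five of them. The line $L'_{i6}$ is the third line in the plane of $C_6$ and $E_i'$. So it is $L_{i6}$ for $i\leq3$ and $E_i$ for $i=4,5$.

Contract the $E_i'$ to points $P_i'$. Then $C_6$ becomes a conic, and we choose coordinates in which its point with parameter $x$ is $(1:x^2:x)$. For $i\leq5$ the point $P_i'$ has parameter $(ga)_i$, and the image of $L'_{i6}$ is the chord with parameters $\pm a_i$. These chords meet at $(0:0:1)$, which is therefore $P_6'$. Thus the new marked surface is $X_{ga}$.
\end{proof}

\subsection{The period map}

For $X=\{F(u_0,\dots,u_3)=0\}$ let $Y\subset\PP^4$ be the cubic threefold $u_4^3=F$, with the automorphism $\rho:u_4\mapsto\omega u_4$. The intermediate Jacobian $J(Y)$ is a principally polarized abelian fivefold, and $\rho$ acts on its tangent space with eigenvalues $\omega,\omega,\omega,\omega,\omega^2$ (\cite[(2.2)--(2.6)]{ACT2}). We use the following classical facts.

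\begin{theorem}\label{thm:cubic}
Let $Y\subset\PP^4$ be any smooth cubic threefold.
\begin{enumerate}
\item {\rm(Mumford \cite{Mu2}, Beauville \cite{Be}; see \cite{BBF} for another proof.)} The theta divisor of $J(Y)$ has exactly one singular point.
\item {\rm(Clemens--Griffiths \cite{CG}, Beauville \cite{Be}.)} If $l\neq l'$ are lines in $Y$, the Abel--Jacobi image of $l-l'$ in $J(Y)$ is not zero.
\end{enumerate}
\end{theorem}

The lines of $X$ are lines of $Y$ fixed by $\rho$. So there is a homomorphism $\Psi_X:\F_3^5\to J(Y)_{1-\rho}$ which sends $v_i$ to the Abel--Jacobi image of $E_i-L_{i6}$. For $X=X_a$ we write $Y_a$ and $\Psi_a$.

\begin{proposition}\label{prop:level}
\begin{enumerate}
\item For $a\in A$ and $g\in G$, the triples $(J(Y_{ga}),\rho,\Psi_{ga})$ and $(J(Y_a),\rho,\Psi_a\circ g^{-1})$ are isomorphic.
\item For every $X\in\Mcs$, the map $\Psi_X$ is a level structure.
\end{enumerate}
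\end{proposition}

\begin{proof}
(1) An isomorphism of cubic surfaces is linear, and hence extends to an isomorphism of the threefolds commuting with $\rho$. So Lemma \ref{lem:symmetry} settles the case of an even number of sign changes. It remains to treat $g=-1$. The marked surfaces $X_a$ and $X_{-a}$ are isomorphic, by a change of sign of the last coordinate of $\PP^2$, and multiplication by $-1$ on $J(Y_a)$ carries $\Psi_a$ to $-\Psi_a$.

(2) The kernel of $\Psi_X$ and the form $\Psi_X^*q$ are locally constant in $X$. They are thus independent of $X$, and by (1) they are $G$-invariant. The action of $G$ on $\F_3^5$ is irreducible, and $\Psi_X(v_1)\neq0$ by Theorem \ref{thm:cubic}(2). So $\Psi_X$ is bijective. By invariance $\Psi_X^*q$ is $c$ times the standard form, with $c=\pm1$. By \eqref{eq:q} its discriminant is $c^5=\det(-H)=1$, whence $c=1$.
\end{proof}

\begin{definition}
The period map $\per:\Mcs\to\Mab$ sends $X$ to $(J(Y),\rho,\Psi_X)$.
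\end{definition}

\begin{theorem}\label{thm:borel}
Let $\Gamma$ be a subgroup of finite index in $U(4,1;\Z[\omega])$.
\begin{enumerate}
\item {\rm(Baily--Borel \cite{BB}.)} The quotient $\Gamma\backslash\B_4$ is the complement of a finite set in a normal projective variety. Every meromorphic function on it is rational.
\item {\rm(Borel \cite[Theorem 3.10]{Bo}.)} If $\Gamma$ is torsion free, every holomorphic map from a quasi-projective variety to $\Gamma\backslash\B_4$ is algebraic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:algebraic}
The image of $\per$ is contained in $U$. The maps $\per$ and $\Theta\circ\per:\Mcs\to\T$ are morphisms of algebraic varieties.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:cubic}(1) and Proposition \ref{prop:zeros}(2). Algebraic line bundles on $\Mcs\subset\C^4$ are trivial, so the equation $F$ can be chosen globally, and the threefolds $Y$ form a smooth projective family. Hence $\per$ is holomorphic, and on a finite unramified covering of $\Mcs$ it lifts to $\Gamma\backslash\B_4$ with $\Gamma$ torsion free. Such a covering is algebraic, so $\per$ is algebraic by Theorem \ref{thm:borel}(2). The quotients $\Theta_v^3/\Theta_w^3$ are meromorphic on $\Mab$ by Proposition \ref{prop:intrinsic}. They are therefore rational, and they are regular at the points of $U$.
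\end{proof}

\section{Coble's polynomials and theta constants}\label{sec:main}

\subsection{The 80 polynomials}

Represent each $P_i$ by a vector $(p_{i1},p_{i2},p_{i3})$. Let $D_{ijk}$ be the determinant of the vectors of $P_i,P_j,P_k$, and let $D_{1\cdots6}$ be the determinant of the six vectors
\[
(p_{i1}^2,\ p_{i2}^2,\ p_{i3}^2,\ p_{i1}p_{i2},\ p_{i2}p_{i3},\ p_{i3}p_{i1}).
\]
We label Coble's invariants \cite{Co} as in \cite{MT}. For $\{i,j,k,l,m\}=\{1,\dots,5\}$ put
\begin{align*}
Z_{v_i+v_j+v_k}&=(-1)^{i+j+k}D_{ijk}D_{lm6}D_{1\cdots6}\qquad(i<j<k,\ l<m),\\
Z_{v_k+v_l-v_m}&=D_{ikl}D_{jkl}\,D_{km6}D_{lm6}\,D_{mij}D_{6ij},
\end{align*}
and put $Z_{-v}=-Z_v$. These polynomials have degree three in each point and the same weight under $GL(3,\C)$. They define a morphism
\[
Z=(Z_v)_{v\in S}:\Mcs\longrightarrow\T.
\]
Up to sign, those of the first kind correspond to the $10$ partitions of $\{1,\dots,6\}$ into two triples, and those of the second kind to the $30$ cyclically ordered partitions into three pairs. So a permutation of the six points permutes the $Z_v$.

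Let $V(x,y,z)=(y-x)(z-x)(z-y)$. For $v=\epsilon_iv_i+\epsilon_jv_j+\epsilon_kv_k\in S$, with signs $\epsilon_i,\epsilon_j,\epsilon_k=\pm1$, put
\[
\Delta_v(a)=V(\epsilon_ia_i,\epsilon_ja_j,\epsilon_ka_k)\,(a_m^2-a_l^2),
\]
where $(i,j,k,l,m)$ is an even permutation of $(1,\dots,5)$. This is well defined, and
\begin{equation}\label{eq:Delta}
\Delta_{-v}=-\Delta_v,\qquad\Delta_{gv}(ga)=\sgn(g)\,\Delta_v(a)\quad(g\in G).
\end{equation}

\begin{lemma}\label{lem:coble}
For $a\in A$ we have $Z(X_a)=(\Delta_v(a))_{v\in S}$ in $\PP^{79}$.
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{i<j}(a_j-a_i)$. For the vectors in \eqref{eq:normal} and $i,j,k\leq5$,
\[
D_{ijk}=-V(a_i,a_j,a_k),\qquad D_{ij6}=a_j^2-a_i^2,\qquad D_{1\cdots6}=\Pi.
\]
We claim that $Z_v=-\Pi\Delta_v$. For the first kind this holds because $(-1)^{i+j+k}$ is the sign of the permutation $(i,j,k,l,m)$. The formula of the second kind is symmetric in $i,j$, so we may assume that $(k,l,m,i,j)$ is even. Then
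\[
V(a_i,a_k,a_l)V(a_j,a_k,a_l)V(a_m,a_i,a_j)(a_m-a_k)(a_m-a_l)=(a_l-a_k)\Pi,
\]
and therefore
\[
Z_{v_k+v_l-v_m}=-\Pi\,(a_l-a_k)(a_m+a_k)(a_m+a_l)(a_j^2-a_i^2)=-\Pi\Delta_{v_k+v_l-v_m}.
\]
The remaining cases follow by changing the sign of $v$.
\end{proof}

The next lemma is a weak form of the embedding theorem of \cite{Y,CGL}. It is needed only for the isomorphism statement.

\begin{lemma}\label{lem:proper}
The map $Z:\Mcs\to\T$ is proper, and it is injective on a dense Zariski open subset.
\end{lemma}

\begin{proof}
For five distinct indices in $\{1,\dots,6\}$ consider the cross ratio
\[
r(i,j,k,l;m)=\frac{D_{ijm}D_{klm}}{D_{ikm}D_{jlm}}.
\]
For $\{i,j,k,l\}=\{1,2,3,4\}$ put
\[
N_{ij}=\Delta_{v_i+v_j+v_5}\Delta_{v_i-v_j+v_5}=(a_i^2-a_j^2)(a_k^2-a_l^2)^2(a_5-a_i)^2(a_5^2-a_j^2).
\]
Then on $A$ we have
\begin{equation}\label{eq:cube}
r(1,2,3,4;6)^3=\frac{N_{12}N_{43}}{N_{13}N_{42}}.
\end{equation}
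By Lemma \ref{lem:coble}, density, and permutation of the points, the cube of every cross ratio $r$ is a product of quotients $Z_v/Z_w$ on $\Mcs$. Since $1-r$ is again a cross ratio, the identity
\begin{equation}\label{eq:root}
r=\frac{1+2r^3-(1-r)^3}{2+r^3+(1-r)^3}
\end{equation}
shows that $r$ itself is a rational function of these quotients.

Now represent $P_1,P_2,P_3$ by the standard basis, and $P_4,P_5,P_6$ by $(1,1,1)$, $(1,y_1,y_2)$, $(1,y_3,y_4)$. Then $D_{235}=D_{236}=1$. For $\{i,j,k,m\}=\{1,2,3,4\}$ and $l=5,6$ we have $D_{ijk}=\pm1$ and
\[
r(i,j,k,l;m)=\pm\frac{D_{klm}}{D_{jlm}},\qquad r(i,j,5,6;m)=\pm\frac{D_{56m}}{D_{i5m}D_{j6m}}.
\]
So each of the twenty determinants $D_{ijk}$ is, up to sign, a Laurent monomial in cross ratios. The coordinates $y_1,\dots,y_4$ occur among them up to sign, which proves the second assertion.

If $Z$ stays in a compact subset of $\T$, then the cross ratios, and hence all $D_{ijk}$, stay in a compact subset of $\C^\times$. So does $D_{1\cdots6}$, as the quotient $Z_{v_1+v_2+v_3}/Z_{v_1+v_2-v_3}$ shows. Since $\Mcs\subset\C^4$ is defined by the nonvanishing of these determinants, $(y_1,\dots,y_4)$ stays in a compact subset of $\Mcs$.
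\end{proof}

We can now state the theorem of Matsumoto and Terasoma \cite[\S5.2]{MT}.

\begin{theorem}[Main Theorem]\label{thm:main}
We have $\Theta\circ\per=Z$. That is, for every marked smooth cubic surface $X$,
\[
(\Theta_v^3(\per(X)))_{v\in S}=(Z_v(X))_{v\in S}\quad\text{in }\PP^{79}.
\]
Moreover $\per$ is an isomorphism from $\Mcs$ onto the open set $U\subset\Mab$ where no $\Theta_v^3$ $(v\in S)$ vanishes.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

The proof rests on an elementary characterization of the polynomials $\Delta_v$.

\begin{proposition}\label{prop:rigid}
Let $f=(f_v)_{v\in S}:A\to\T$ be a morphism of algebraic varieties such that
\begin{enumerate}
\item[(a)] $(f_{gv}(ga))_{v\in S}=(f_v(a))_{v\in S}$ in $\PP^{79}$ for all $g\in G$ and $a\in A$;
\item[(b)] $\sum_{i=1}^3(f_{v_i+v_4+v_5}+f_{-v_i+v_4+v_5})=0$.
\end{enumerate}
Then $f=(\Delta_v)_{v\in S}$.
\end{proposition}

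\begin{proof}
Represent $f$ by polynomials $f_v$ without a common factor. They are unique up to a common constant, so by (a) there is a character $\chi$ of $G$ with
\begin{equation}\label{eq:chi}
f_{gv}(ga)=\chi(g)f_v(a).
\end{equation}
The quotients $f_v/f_w$ have no zeros on $A$. Hence each $f_v$ is a constant times a product of linear forms $a_i\pm a_j$.

The stabilizer of $u=v_1+v_2+v_3$ permutes $a_1,a_2,a_3$ and acts on $a_4,a_5$ by signed permutations. It has four orbits on the twenty hyperplanes, represented by $a_1=a_2$, $a_1=-a_2$, $a_4=a_5$ and $a_1=a_4$. The order of $f_u$ is constant on each orbit. Divide all $f_v$ by a constant and by a power of $\prod_{i<j}(a_j^2-a_i^2)$ so as to remove the last orbit. Then \eqref{eq:chi} still holds, for a new $\chi$, and
\[
f_u=(a_5^2-a_4^2)^n\prod_{1\leq i<j\leq3}(a_j-a_i)^s(a_j+a_i)^t\qquad(n,s,t\in\Z).
\]
By \eqref{eq:chi} for $v=u$, the values of $\chi$ on the sign change of $a_5$ and on the transpositions $(12)$ and $(45)$ are $1$, $(-1)^s$ and $(-1)^n$. A character is constant on conjugacy classes, so
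\[
\chi=\sgn^n,\qquad s\equiv n\pmod2.
\]

Let $(i,j,k)$ run through the cyclic permutations of $(1,2,3)$. Then $(i,4,5,j,k)$ is even, and \eqref{eq:chi} gives $f_{\pm v_i+v_4+v_5}(a)=f_u(\pm a_i,a_4,a_5,a_j,a_k)$. For $a_4=1$ and $a_5=2$, condition (b) becomes
\begin{equation}\label{eq:three}
\Phi(a_1)(a_3^2-a_2^2)^n+\Phi(a_2)(a_1^2-a_3^2)^n+\Phi(a_3)(a_2^2-a_1^2)^n=0,
\end{equation}
where
\[
\Phi(x)=\varphi(x)+\varphi(-x),\qquad\varphi(x)=(1-x)^s(2-x)^s(1+x)^t(2+x)^t.
\]
Put $(a_1,a_2,a_3)=(0,\varepsilon,\sqrt2\,\varepsilon)$, divide by $\varepsilon^{2n}$, and let $\varepsilon\to0$. As $\Phi(0)\neq0$, we obtain $2+(-2)^n=0$. Thus $n=1$, and $s$ is odd.

With $a_2$ and $a_3$ fixed, \eqref{eq:three} now shows that $\Phi$ is a polynomial of degree at most two. The order of $\Phi$ at $x=1$ is $\min(s,t)$: this is clear if $s\neq t$, and $\Phi=2\varphi$ if $s=t$. Hence $s,t\geq0$. Then $\varphi$ is a polynomial of even degree $2(s+t)$, and $\Phi$ has the same degree. So $s+t\leq1$, which forces $s=1$ and $t=0$.

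We have shown that $f_u=\Delta_u$ and $\chi=\sgn$. Since $G$ is transitive on $S$, \eqref{eq:Delta} and \eqref{eq:chi} give $f_v=\Delta_v$ for all $v$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The map $f(a)=\Theta(\per(X_a))$ is a morphism $A\to\T$ by Corollary \ref{cor:algebraic}. It satisfies (a) by Propositions \ref{prop:intrinsic} and \ref{prop:level}(1), and it satisfies (b) by Proposition \ref{prop:linear}. Proposition \ref{prop:rigid} and Lemma \ref{lem:coble} give $\Theta(\per(X_a))=Z(X_a)$. The surfaces $X_a$ are dense in $\Mcs$, so $\Theta\circ\per=Z$ everywhere.

By Lemma \ref{lem:proper} it follows that $\per:\Mcs\to U$ is proper, and injective on a dense Zariski open subset. Its fibers are compact analytic subsets of $\C^4$, so they are finite. Its image is then a closed analytic subset of dimension four in the connected normal four-dimensional space $U$, and hence equals $U$. A finite surjective map of degree one from a connected manifold to a normal space is an isomorphism. As $\per$ is algebraic, it is also an isomorphism of algebraic varieties.
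\end{proof}

\begin{remark}
The proof makes the inverse of $\per$ explicit. Replace $\Delta_v$ by $\Theta_v^3$ in \eqref{eq:cube} and in the identities obtained from it by permuting the six points. Then \eqref{eq:root} expresses every cross ratio, and so the coordinates of $P_5$ and $P_6$, as a rational function of the $\Theta_v^3$.
\end{remark}

\end{document}
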